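\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\newcommand{\Col}{\textsc{Coloring}}
\newcommand{\MkC}{\textsc{Max $k$-Colorable Subgraph}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Greedy is optimal for coloring outerstring graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of \Col{} in outerstring graphs given with a representation.
Repeatedly removing a maximum independent set achieves ratio $1+\ln\alpha$, where $\alpha$ is the independence number.
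We prove that, unless $\NP=\ZPP$, no polynomial-time algorithm achieves ratio $(1-\eps)\ln\alpha$, or ratio $\frac19\ln n$ on $n$-vertex graphs.
It follows that the greedy ratio $1-1/e$ for \MkC{} is optimal as well.
Combined with known approximation schemes for independent sets, our reduction gives the same thresholds for quasipolynomial-time algorithms on all string graphs and on polygons.

The lower bounds hold already for curves that run monotonically between the two boundaries of a cylinder.
If the cylinder is replaced by a strip, both problems can be solved exactly in polynomial time.
\end{abstract}

\section{Introduction}

The \Col{} problem asks to partition the vertices of a graph $G$ into as few independent sets as possible. The optimum is denoted by $\chi(G)$.
In \MkC{}, the input also contains an integer $k$, and the task is to output $k$ independent sets whose union is as large as possible.
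In general $n$-vertex graphs, neither problem can be approximated within $n^{1-\eps}$ unless $\mathsf P=\NP$~\cite{Zuckerman}.

Much more can be done in a hereditary class where a maximum independent set can be found efficiently.
The \emph{greedy algorithm} takes such a set as a color class, removes it, and repeats.
It has ratio $1+\ln\alpha(G)$ for \Col{}~\cite{Johnson,Lovasz} and $1-1/e$ for \MkC{}.
These guarantees come from viewing the graph as an arbitrary set system, and they use nothing else about the class.
This raises the question:
\emph{Can the structure of the class be used to beat the greedy algorithm?}

We study this question for \emph{string graphs}, the intersection graphs of curves in the plane.
Throughout, an algorithm receives the curves, as polygonal lines, together with the graph.
Maximum independent sets of strings and of polygons admit quasipolynomial-time approximation schemes (QPTASes), by results of Adamaszek, Har-Peled, and Wiese~\cite{AHW} and of Pilipczuk, van Leeuwen, and Wiese~\cite{PLW}.
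In an \emph{outerstring graph}, the curves lie in a disk and each has an end on its boundary.
For these graphs, Keil, Mitchell, Pradhan, and Vatshelle~\cite{KMPV} gave an exact polynomial-time algorithm.
So a logarithmic ratio for \Col{} is available in polynomial time for outerstring graphs, and in quasipolynomial time for all string graphs.

The known lower bounds are far weaker.
Planar graphs are string graphs, which excludes ratios below $4/3$, and \Col{} is $\NP$-hard in circle graphs~\cite{GJMP}, which are outerstring.
We know of no published superconstant lower bound for either class.
There are also reasons to expect better algorithms.
Outerstring graphs are $\chi$-bounded~\cite{RW}.
Moreover, if every curve is the graph of a function on $[0,1]$, then the intersection graph is the incomparability graph of a partial order~\cite{GRU}, and both problems reduce to network flows~\cite{Frank}.

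We show that gluing the top and the bottom of this strip already makes the problems as hard as for arbitrary set systems.
A \emph{cylinder graph} is the intersection graph of curves of the form $\{(t,f(t)\bmod 1): t\in[0,1]\}$, where $f\colon[0,1]\to\mathbb R$ is continuous and piecewise linear.
Every cylinder graph is outerstring.

\begin{theorem}\label{thm:col}
Let $\eps\in(0,1)$ and $C\ge1$.
Unless $\NP=\ZPP$, there is no polynomial-time algorithm that colors every $n$-vertex cylinder graph $G$, given with a representation, using at most
\[
\Bigl(C+\max\bigl\{(1-\eps)\ln\alpha(G),\ \tfrac19\ln n\bigr\}\Bigr)\cdot\chi(G)
\]
colors.
\end{theorem}

Because the constant in front of $\ln\alpha(G)$ is sharp, we also get the exact threshold for the second problem.

\begin{theorem}\label{thm:cov}
Let $\eps>0$.
Unless $\NP=\ZPP$, there is no polynomial-time $(1-1/e+\eps)$-approximation for \MkC{} in cylinder graphs given with a representation.
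\end{theorem}

Thus the greedy algorithm is optimal for both problems in outerstring graphs.
Since our reduction runs in polynomial time, the same holds for quasipolynomial-time algorithms on arbitrary strings.

\begin{corollary}\label{cor:strings}
Let $\eps\in(0,1/2)$.
For strings and for polygons, ratio $(1+\eps)(1+\ln\alpha)$ for \Col{} and ratio $1-1/e-\eps$ for \MkC{} can be achieved in quasipolynomial time.
Ratios $O(1)+(1-\eps)\ln\alpha$ and $1-1/e+\eps$, respectively, cannot, unless every problem in $\NP$ has a randomized quasipolynomial-time algorithm.
\end{corollary}

The construction also has an unconditional consequence for the fractional chromatic number $\chi_f$.

\begin{theorem}\label{thm:gap}
There are $n$-vertex cylinder graphs $G$, for arbitrarily large $n$, with $\chi(G)=\Omega(\log n)\cdot\chi_f(G)$.
\end{theorem}

Our proof builds on three earlier ideas.
Realizing complements of Hasse diagrams by curves goes back to Sinden~\cite{Sinden} and to Middendorf and Pfeiffer~\cite{MP}, and Lemma~\ref{lem:rep} is a version of their construction.
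Suk and Tomon~\cite{ST} obtained Hasse diagrams of large chromatic number from incidences between points and lines.
Directions in convex position, used to make paths unique, come from Behrend's construction~\cite{Behrend}, and they appear in layered digraphs in the work of Hesse~\cite{Hesse}.
The new step is a random labeling of such a configuration that embeds an arbitrary set system while preserving its covering number, up to scaling and a factor $1\pm\delta$.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$.
A \emph{fractional coloring} assigns nonnegative weights to independent sets so that each vertex gets total weight at least~$1$. The least total weight of a fractional coloring is $\chi_f(G)$.

A \emph{set system} $(U,\cS)$ consists of a finite set $U$ and a family $\cS=\{S_1,\dots,S_m\}$ of subsets whose union is $U$.
We denote by $\tau$ the least number of these sets that cover $U$, and by $\tau^*$ the fractional analogue.
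Our reduction starts from the following theorem of Dinur and Steurer, which builds on work of Feige~\cite{Feige} and Moshkovitz~\cite{Moshkovitz}.

\begin{theorem}[\cite{DS}]\label{thm:ds}
For every $\delta>0$, the following is $\NP$-hard.
Given a set system $(U,\cS)$ and a positive integer $k$, distinguish between $\tau\le k$ and $\tau>(1-\delta)k\ln N$, where $N=\max\{|U|,|\cS|\}$.
\end{theorem}

Let us recall the analysis of the greedy algorithm, allowing for an approximate choice in each step.

\begin{lemma}\label{lem:greedy}
Let $\eta\in[0,1)$, and suppose that each step of the greedy algorithm removes an independent set of size at least $1-\eta$ times the maximum in the remaining graph.
Then it uses at most $(1+\ln\alpha(G))\chi_f(G)/(1-\eta)$ colors, and its first $k$ color classes form a $(1-1/e-\eta)$-approximation for \MkC{}.
\end{lemma}
\begin{proof}
Let each vertex of a color class of size $c$ pay $1/c$, so that the total payment is the number of colors.
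In any independent set $X$, the $i$-th last vertex to be colored pays at most $1/((1-\eta)i)$.
Hence $X$ pays at most $(1+\ln\alpha(G))/(1-\eta)$ in total.
Summing over an optimal fractional coloring proves the first statement.

For the second, consider the difference between the optimum and the number of colored vertices.
While it is positive, each step multiplies it by at most $1-(1-\eta)/k$.
It remains to note that $e^{-(1-\eta)}\le 1/e+\eta$.
\end{proof}

An acyclic digraph is \emph{semi-transitive}~\cite{HKP} if, whenever $v_0v_1\dots v_r$ is a directed path and $v_0v_r$ is an arc, $v_iv_j$ is an arc for all $i<j$.
The next lemma contains all the topology that we need.

\begin{lemma}\label{lem:rep}
Given a semi-transitive digraph $D$, one can construct in polynomial time curves $(\gamma_v)_{v\in V(D)}$ on the cylinder, of the form required in a cylinder graph, such that $\gamma_u$ and $\gamma_v$ are disjoint if and only if $u$ and $v$ are joined by an arc.
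\end{lemma}
\begin{proof}
Let $n=|V(D)|$, and let $\iota\colon V(D)\to[n]$ be a topological ordering.
Call a function $\varphi\colon V(D)\to\mathbb R$ \emph{admissible} if $0<\varphi(v)-\varphi(u)<1$ for every arc $uv$.
Admissible functions form a convex set.
The function $\varphi_0=\iota/(4n)$ is admissible, and any two of its values differ by less than $1/4$.

For a vertex $a$, let $a^\uparrow$ be the set of vertices reachable from $a$, and let $a^\downarrow$ be the set of vertices from which $a$ is reachable. Both contain $a$.
The functions $\mathbf 1_{a^\uparrow}$ and $-\mathbf 1_{a^\downarrow}$ do not decrease along arcs.
For each nonadjacent pair $a,b$ with $\iota(a)<\iota(b)$, we define an admissible function $\varphi_{ab}$ with $\varphi_{ab}(b)-\varphi_{ab}(a)\notin[0,1]$.
\begin{itemize}
\item If $b\notin a^\uparrow$, let $\varphi_{ab}=\varphi_0+\frac12\mathbf 1_{a^\uparrow}$.
This function is admissible, and $\varphi_{ab}(b)-\varphi_{ab}(a)<\frac14-\frac12<0$.
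\item If $b\in a^\uparrow$, let $\varphi_{ab}=\varphi_0+\frac12\mathbf 1_{b^\uparrow}-\frac12\mathbf 1_{a^\downarrow}$.
No arc $uv$ has $u\in a^\downarrow$ and $v\in b^\uparrow$, since otherwise a directed path from $u$ to $v$ would visit $a$ and then $b$, and $ab$ would be an arc.
So along any arc, at most one of the last two terms increases, and $\varphi_{ab}$ is admissible.
Moreover, $\varphi_{ab}(b)-\varphi_{ab}(a)>1$.
\end{itemize}

List these functions as $\varphi_1,\dots,\varphi_{T-1}$, and put $\varphi_T=\varphi_0$.
Let $f_v\colon[0,1]\to\mathbb R$ interpolate linearly between the values $f_v(i/T)=\varphi_i(v)$, and let $\gamma_v$ be the graph of $f_v$ modulo~$1$.
By convexity, $v\mapsto f_v(t)$ is admissible for every $t$, so adjacent vertices get disjoint curves.
For a nonadjacent pair $a,b$ as above, the function $f_b-f_a$ starts in $(0,1)$ and later leaves $[0,1]$.
It therefore takes the value $0$ or $1$, and there the two curves meet.
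\end{proof}

The functions $f_v$ above have at most $n^2$ pieces and take values in $[-1,1]$.
A fixed piecewise affine homeomorphism maps the cylinder onto the region between two nested squares.
It turns the curves into simple polygonal lines of polynomial complexity, each with an end on the outer square.
This is an outerstring representation, and thickening the lines slightly gives a representation by polygons.

\section{Hardness of \Col{}: Proof of Theorem~\ref{thm:col}}

\paragraph*{Strategy.}
We would like the vertices to be the elements of a set system, and the independent sets to be the subsets of its members.
In general this is impossible, because the members overlap in arbitrary ways.
We therefore use many copies of each member, laid out as parallel lines in a three-dimensional grid.
The directions of the lines are chosen so that the resulting digraph is semi-transitive.
Each grid point stands for a random element of the set system.
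There are many more points than lines in a cover, so a cover cannot adapt to these random choices.
At a typical point, its lines must then be able to cover every element.

The following lemma makes this precise.

\begin{lemma}\label{lem:lift}
Let $(U,\cS)$ be a set system with $m=|\cS|$ and $N=\max\{|U|,m\}$.
Let $K$ and $1/\delta$ be positive integers, and set
\[
\ell=\lceil\log_2(6N)\rceil,\qquad h=\frac{4NK\ell}{\delta},\qquad R=\frac{3hm^2}{\delta}.
\]
In time polynomial in $N$, $K$, and $1/\delta$, one can sample a cylinder graph $G$, with a representation, such that:
\begin{enumerate}
\item $G$ has $hR^2$ vertices and $\alpha(G)\le h$;
\item $\chi(G)\le(1+\delta)\,\tau R^2$ and $\chi_f(G)\le(1+\delta)\,\tau^*R^2$;
\item if $\tau>K$, then $\chi(G)>(1-\delta)KR^2$ with probability at least $1/2$.
\end{enumerate}
The first two properties hold for every outcome.
\end{lemma}

We first derive Theorem~\ref{thm:col} from the lemma.

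\paragraph*{The reduction.}
Suppose that an algorithm as in Theorem~\ref{thm:col} exists.
Fix $\delta\le\min\{\eps/7,\,1/45\}$ with $1/\delta$ an integer.
Let $(U,\cS,k)$ be an instance of the problem in Theorem~\ref{thm:ds}.
We may assume that $N$ is large in terms of $\delta$ and $C$, since otherwise we use brute force.
We may also assume that $k\le N$, since otherwise $\tau\le k$.

Large values of $k$ are easy to handle.
If $\tau\le k$, then $t$ steps of the greedy set cover algorithm leave at most $Ne^{-t/k}$ elements uncovered.
Taking $t=\lceil k\ln(N/k)\rceil$ and covering the remaining elements one by one gives a cover of size at most $k(\ln(N/k)+2)$.
For $k\ge 8N^{\delta}$ this is less than $(1-\delta)k\ln N$, so the greedy algorithm distinguishes the two cases.
From now on, let $k<8N^\delta$.

Choose an integer $K$ with
\[
(1-2\delta)k\ln N\le K\le(1-\delta)k\ln N,
\]
and sample $G$ using Lemma~\ref{lem:lift}.
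Run the assumed algorithm on $G$, and accept if it uses at most $(1-\delta)KR^2$ colors.

\paragraph*{Analysis.}
Since $K\le 8N^\delta\ln N$ and $N$ is large, we have
\[
\alpha(G)\le h\le N^{1+2\delta}
\qquad\text{and}\qquad
n=hR^2=\frac{9h^3m^4}{\delta^2}\le N^8 .
\]
In particular, the reduction takes polynomial time.
As $C\le\delta\ln N$, the approximation ratio on $G$ is at most
\[
\Bigl(\delta+\max\bigl\{(1-7\delta)(1+2\delta),\ \tfrac89\bigr\}\Bigr)\ln N\le(1-4\delta)\ln N .
\]

If $\tau\le k$, then by the second property in Lemma~\ref{lem:lift} the number of colors used is at most
\[
(1-4\delta)(1+\delta)\,kR^2\ln N\le(1-\delta)(1-2\delta)\,kR^2\ln N\le(1-\delta)KR^2 ,
\]
so we always accept.
If $\tau>(1-\delta)k\ln N$, then $\tau>K$, and by the third property we reject with probability at least $1/2$.
Hence $\NP\subseteq\mathsf{coRP}$, which implies $\NP=\ZPP$.

\paragraph*{Proof of Lemma~\ref{lem:lift}.}
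Let $P=[h]\times[R]\times[R]$.
The first coordinate of a point is its \emph{level}.
To the set $S_j$ we assign the direction
\[
d_j=(1,j,j^2),\qquad j\in[m].
\]
A \emph{$j$-line} is a nonempty set of the form $P\cap(p+\mathbb Z d_j)$, and we regard the index $j$ as part of the line.
Every point lies on exactly one $j$-line for each $j$, and a line has at most one point on each level.

Give every point $p\in P$ an independent random label $\lambda(p)\in U$, so that each element has probability at least $1/(2N)$.
This takes $\lceil\log_2N\rceil$ fair coins per point.
The \emph{core} of a $j$-line $L$ is the set $\{p\in L:\lambda(p)\in S_j\}$.

Let $D$ be the digraph on $P$ that has an arc $pq$ whenever $p$ and $q$ belong to a common core and $q$ has a higher level than $p$.
Clearly, $D$ is acyclic.
No two of the directions are proportional, so each arc comes from a unique line.
Let $G$ be the graph on $P$ in which two distinct points are adjacent if and only if no arc of $D$ joins them.

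\begin{claim}\label{clm:path}
If $p_0p_1\dots p_r$ is a directed path in $D$ and $p_0p_r$ is an arc, then $p_0,\dots,p_r$ belong to a common core.
\end{claim}
\begin{proof}
Suppose that the arc $p_0p_r$ comes from a $j$-line, and that the arc $p_{i-1}p_i$ comes from a $j_i$-line.
Then $p_r-p_0=t\,d_j$ and $p_i-p_{i-1}=t_i\,d_{j_i}$ for positive integers $t,t_1,\dots,t_r$.
The linear form $(x,y,z)\mapsto j^2x-2jy+z$ takes the value $(a-j)^2$ on $d_a$.
Applying it to the identity $t\,d_j=\sum_i t_i\,d_{j_i}$ gives
\[
0=\sum_{i=1}^r t_i\,(j_i-j)^2 .
\]
So $j_i=j$ for every $i$.
Hence all the points lie on one $j$-line, and all their labels belong to $S_j$.
\end{proof}

By Claim~\ref{clm:path}, the digraph $D$ is semi-transitive.
Lemma~\ref{lem:rep} therefore gives a representation of $G$ as a cylinder graph.

\begin{claim}\label{clm:ind}
The independent sets of $G$ are exactly the subsets of cores.
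\end{claim}
\begin{proof}
Every core is independent by definition.
Conversely, a single point belongs to a core, because its label belongs to some $S_j$.
In an independent set with at least two points, any two points are joined by an arc.
Sorted by level, the points form a directed path whose ends are joined by an arc, so Claim~\ref{clm:path} applies.
\end{proof}

This proves the first property.
It also shows that $\chi(G)$ is the least number of lines whose cores cover $P$.

\begin{claim}\label{clm:count}
For each $j\in[m]$, the number of $j$-lines is at most $(1+\delta)R^2$.
\end{claim}
\begin{proof}
The $j$-line through $(i,y,z)\in P$ is determined by the pair $\bigl(y-(i-1)j,\ z-(i-1)j^2\bigr)$.
Each coordinate of this pair takes at most $R+hm^2=(1+\delta/3)R$ values, and $(1+\delta/3)^2\le1+\delta$.
\end{proof}

Given a fractional cover of $U$ with weight $x_j$ on $S_j$, put weight $x_j$ on the core of every $j$-line.
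A point $p$ then receives weight $\sum_{j:\lambda(p)\in S_j}x_j\ge1$.
By Claim~\ref{clm:count}, the total weight is at most $(1+\delta)R^2\sum_jx_j$.
The weights are integral if the $x_j$ are, so the second property follows.

For the third property, assume that $\tau>K$.
The set of lines does not depend on the labels, so we can fix a family of lines before the labels are drawn.

\begin{claim}\label{clm:fixed}
Let $\cL$ be a fixed family of at most $(1-\delta)KR^2$ lines.
The probability that their cores cover $P$ is at most $\exp(-2K\ell R^2)$.
\end{claim}
\begin{proof}
Each line has at most $h$ points, so there are at most $(1-\delta)K|P|$ incidences between $P$ and $\cL$.
Consequently, at least $\delta|P|$ points lie on at most $K$ lines of $\cL$.

Let $p$ be such a point, and let $J$ be the set of indices of the lines of $\cL$ through $p$.
Since $|J|\le K<\tau$, some element $u\in U$ lies outside $\bigcup_{j\in J}S_j$.
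If $\lambda(p)=u$, then $p$ belongs to the core of no line of $\cL$.
This happens with probability at least $1/(2N)$, independently for different points.
So the probability that all points are covered is at most
\[
\Bigl(1-\frac1{2N}\Bigr)^{\delta hR^2}\le\exp\Bigl(-\frac{\delta hR^2}{2N}\Bigr)=\exp(-2K\ell R^2).\qedhere
\]
\end{proof}

There are at most $M=2mR^2$ lines, and $KR^2\le M$ because $K<\tau\le m$.
Hence the number of families as in Claim~\ref{clm:fixed} is at most
\[
\sum_{i\le KR^2}\binom Mi\le\Bigl(\frac{eM}{KR^2}\Bigr)^{KR^2}\le(6N)^{KR^2}\le\exp(K\ell R^2).
\]
By the union bound, $\chi(G)\le(1-\delta)KR^2$ holds with probability at most $\exp(-K\ell R^2)<1/2$.
This proves Lemma~\ref{lem:lift}, and with it Theorem~\ref{thm:col}.\qed

\section{Consequences: Proofs of Theorems~\ref{thm:cov} and~\ref{thm:gap}}

We pass from \Col{} to \MkC{} in the way that Feige~\cite{Feige} passes from set cover to maximum coverage.

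\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Suppose that such an algorithm exists.
We may assume that $\eps<1/e$, and we define $\eps'\in(0,1)$ by $1/e-\eps=e^{-1/(1-\eps')}$.
Let $G$ be an $n$-vertex cylinder graph.
For each $k\in[n]$, we color $G$ in rounds.
In a round, we apply the algorithm to the graph induced by the uncolored vertices, and we use $k$ new colors for the sets that it returns.
After $t=\lceil(1-\eps')\ln(n/k)\rceil$ rounds, we give each remaining vertex its own color.
We output the best of these $n$ colorings.

Consider $k=\chi(G)$.
In every round the remaining graph is $k$-colorable, so at most a $(1/e-\eps)$-fraction of its vertices stay uncolored.
After $t$ rounds, at most $n\,e^{-t/(1-\eps')}\le k$ vertices remain.
Since $n/k\le\alpha(G)$, the number of colors is at most
\[
k(t+1)\le\bigl(2+(1-\eps')\ln\alpha(G)\bigr)\chi(G).
\]
By Theorem~\ref{thm:col}, this implies $\NP=\ZPP$.
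\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strings}]
For every fixed $\eta>0$, an independent set of size at least $1-\eta$ times the maximum can be found in quasipolynomial time, both for polygons~\cite{AHW} and for connected subgraphs of a planar graph~\cite{PLW}.
Polygonal strings are such subgraphs of their own arrangement.
The upper bounds now follow from Lemma~\ref{lem:greedy} with $\eta=\eps/2$.

For the lower bounds, recall that the curves from Lemma~\ref{lem:rep} can be converted to strings or to polygons in polynomial time.
The proofs of Theorems~\ref{thm:col} and~\ref{thm:cov} make polynomially many calls to the assumed algorithm, on instances of polynomial size.
So a quasipolynomial-time algorithm would give a randomized quasipolynomial-time algorithm for an $\NP$-hard problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We use a standard set system with a large integrality gap.
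For $d\ge2$, let $U=\mathbb F_2^d\setminus\{0\}$, and let $\cS$ consist of the sets $\{x\in U:\langle a,x\rangle=1\}$ for $a\in U$.
Any $d-1$ vectors are orthogonal to a common nonzero vector, so $\tau>d-1$.
Each element belongs to $2^{d-1}$ of the $2^d-1$ sets, so $\tau^*<2$.
Lemma~\ref{lem:lift} with $K=d-1$ and $\delta=1/2$ yields a cylinder graph $G$ on $2^{\Theta(d)}$ vertices with $\chi(G)>(d-1)R^2/2$ and $\chi_f(G)\le3R^2$.
\end{proof}

By Lemma~\ref{lem:greedy}, the order $\log n$ in Theorem~\ref{thm:gap} is the largest possible in any graph.

\section{Conclusion}

We close with two questions that our proof leaves open.
First, the labels in Lemma~\ref{lem:lift} are random, and the union bound runs over exponentially many families of lines.
We do not know how to choose the labels deterministically.

\begin{problem}
Prove Theorems~\ref{thm:col} and~\ref{thm:cov} assuming only that $\mathsf P\ne\NP$.
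\end{problem}

Second, our curves have many bends and wind around the cylinder, so the construction says nothing about convex objects.

\begin{problem}
Can \Col{} be approximated within $o(\log n)$ in intersection graphs of line segments, in polynomial or at least quasipolynomial time?
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{AHW} A.~Adamaszek, S.~Har-Peled, and A.~Wiese. Approximation schemes for independent set and sparse subsets of polygons. \emph{J. ACM} 66(4), 2019.

\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{Proc. STOC}, 2014.

\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4), 1998.

\bibitem{Frank} A.~Frank. On chain and antichain families of a partially ordered set. \emph{J. Combin. Theory Ser. B} 29, 1980.

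\bibitem{GJMP} M.~R. Garey, D.~S. Johnson, G.~L. Miller, and C.~H. Papadimitriou. The complexity of coloring circular arcs and chords. \emph{SIAM J. Algebraic Discrete Methods} 1, 1980.

\bibitem{GRU} M.~C. Golumbic, D.~Rotem, and J.~Urrutia. Comparability graphs and intersection graphs. \emph{Discrete Math.} 43, 1983.

\bibitem{HKP} M.~M. Halld\'orsson, S.~Kitaev, and A.~Pyatkin. Semi-transitive orientations and word-representable graphs. \emph{Discrete Appl. Math.} 201, 2016.

\bibitem{Hesse} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{Proc. SODA}, 2003.

\bibitem{Johnson} D.~S. Johnson. Approximation algorithms for combinatorial problems. \emph{J. Comput. System Sci.} 9, 1974.

\bibitem{KMPV} J.~M. Keil, J.~S.~B. Mitchell, D.~Pradhan, and M.~Vatshelle. An algorithm for the maximum weight independent set problem on outerstring graphs. \emph{Comput. Geom.} 60, 2017.

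\bibitem{Lovasz} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.} 13, 1975.

\bibitem{MP} M.~Middendorf and F.~Pfeiffer. Weakly transitive orientations, Hasse diagrams and string graphs. \emph{Discrete Math.} 111, 1993.

\bibitem{Moshkovitz} D.~Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. \emph{Theory Comput.} 11, 2015.

\bibitem{PLW} Mi.~Pilipczuk, E.~J. van Leeuwen, and A.~Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. \emph{Algorithmica} 82, 2020.

\bibitem{RW} A.~Rok and B.~Walczak. Outerstring graphs are $\chi$-bounded. \emph{SIAM J. Discrete Math.} 33(4), 2019.

\bibitem{Sinden} F.~W. Sinden. Topology of thin film RC circuits. \emph{Bell System Tech. J.} 45, 1966.

\bibitem{ST} A.~Suk and I.~Tomon. Hasse diagrams with large chromatic number. \emph{Bull. Lond. Math. Soc.} 53, 2021.

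\bibitem{Zuckerman} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory Comput.} 3, 2007.

\end{thebibliography}

\end{document}
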